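\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Op}{O_{\mathrm{pr}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\nabla_G^{\top}}

\title{A short proof, by flows, of the variance estimation rates\\ for the graph fused lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary and self-contained proof of Madrid Padilla's error bounds for heteroscedastic variance estimation with the fused lasso on connected graphs, grids and $K$-nearest neighbor graphs. We move the noise along explicit paths, which writes it as the divergence of a bounded flow plus a small remainder. We then test the optimality condition against the fit and against its cube. No entropy bound, symmetrization or Laplacian eigenvector is needed. For connected graphs and $K$-nearest neighbor graphs we obtain exactly the rates originally stated. For grids we show that the original statement is false as printed, and we prove a corrected version whose logarithmic factor is sharp in dimensions three and higher.
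\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph on $V=\{1,\ldots,n\}$, and suppose that node $i$ carries the observation
\begin{equation}\label{eq:model}
y_i=\theta_i^*+(v_i^*)^{1/2}\epsilon_i ,
\end{equation}
where the errors $\epsilon_i$ are independent with mean zero and variance one. Orient the edges arbitrarily, let $(\nabla_G\beta)_e=\beta_i-\beta_j$ for $e=(i,j)$, and put $\TV(\beta)=\|\nabla_G\beta\|_1$. The fused lasso \citep{rof,tib} maps a vector $o\in\R^n$ to
\[
F_\lambda(o):=\underset{\beta\in\R^n}{\arg\min}\Big\{\frac12\|o-\beta\|^2+\lambda\TV(\beta)\Big\}.
\]
With powers taken entrywise, $v^*=\gamma^*-(\theta^*)^2$ where $\gamma^*=\E(y^2)$. This led \cite{mp} to the estimator
\begin{equation}\label{eq:est}
\hat v:=\hat\gamma-\hat\theta^2,\qquad \hat\theta:=F_\lambda(y),\qquad \hat\gamma:=F_{\lambda'}(y^2).
\end{equation}
The main result of that paper, its Theorem 3, bounds $\|\hat v-v^*\|^2$ on connected graphs, grids and $K$-nearest neighbor ($K$-NN) graphs. It is deduced from its Theorem 2, which bounds the error of $F_\lambda$ when the noise need not be sub-Gaussian.

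The original proof localizes and symmetrizes an empirical process and then imports a substantial result for each family of graphs. Connected graphs use the contraction principle and a Gaussian width bound of \cite{gunt}. Grids use the eigenvector computations of \cite{hr}. The $K$-NN graphs use those computations again, through the lattice comparison lemmas of \cite{knn}. Projection arguments \citep{dhl,ovdg} are a known way around the Gaussian width, but they leave the other two ingredients in place. Here we remove all three.

\subsection{Summary of results}

\begin{enumerate}
\item If the noise equals $\dv u+\eta$ with $\|u\|_\infty\le\lambda$, one deterministic inequality bounds the errors of both $\hat\theta$ and $\hat\theta^2$ in terms of $\lambda\TV(\theta^*)$ and $\eta$ (Lemma \ref{lem:det}). The bound for $\hat\theta^2$ also fills a gap in the original proof, which uses $|\hat\theta_i+\theta_i^*|\le2\|\theta^*\|_\infty$. That inequality need not hold.

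\item We write down the flow $u$ explicitly. On a connected graph the noise follows a tour of a spanning tree (Lemma \ref{lem:tree}). On grids and $K$-NN graphs alike, it follows a straight line to a random destination (Lemma \ref{lem:grid}). Each $u_e$ is a sum of independent variables, so the inequalities of Hoeffding and Bernstein suffice.

\item These lemmas give the bounds for the mean (Theorem \ref{thm:mean}) and for the variances (Theorem \ref{thm:var}). The grid statement of \cite{mp} needs two corrections, and the choice of $\lambda$ needs a scale factor when the sizes of the signals degenerate. Remark \ref{rem:compare} lists these changes, and Lemma \ref{lem:lower} shows that the theorem fails if any one of them is undone.
\end{enumerate}

\subsection{Other related work}

Splitting the noise into a part absorbed by the penalty and a low-dimensional part is standard; see \cite{wang}, \cite{hr} and \cite{dhl}. The first bound in Lemma \ref{lem:det} is the usual slow-rate inequality of this approach. Our treatment of connected graphs is closest to \cite{ovdg}: Lemma \ref{lem:tree} is their block projection in the language of flows, applied along the depth-first ordering of \cite{dfs}. Sub-exponential noise on lattices was treated by spectral methods in \cite{sad}.

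Averaging nearly straight random paths is a classical way to build flows of finite energy in $\mathbb Z^d$ \citep[Chapter 2]{lp}. We use it in place of the pseudoinverse of $\nabla_G$. The partition of a $K$-NN graph into cells, and the idea of the bound on its total variation, come from \cite{knn}. Testing an equation against a power of its solution is a familiar device in elliptic regularity, and a related property of $F_\lambda$ appears in \cite{kss}.

More recently, \cite{cg} used the flow form of the optimality condition to derive exact formulas for the fitted values. \cite{zhang} obtained elementwise bounds on the planar grid under Gaussian noise, building on \cite{dw}. These works address questions other than variance estimation.

\subsection{Notation}

We write $\|\cdot\|_q$ for the $\ell_q$ norm and $\|\cdot\|=\|\cdot\|_2$. The all-ones vector is $\one$, the indicator of node $i$ is $\one_i$, and $\bar z$ is the average of the entries of $z$. The symbols $\lesssim$, $\asymp$ and $\Op$ refer to $n\to\infty$, and their constants depend only on $d$ and on the constants in the assumptions. The $d$-dimensional grid has node set $[N]^d=\{1,\ldots,N\}^d$, with an edge between points at distance one. Throughout, $d\ge2$.

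Given a sequence $U_n>0$, let $p_n$ be the largest over $i$ of the probability that the $i$th error exceeds $U_n$ in absolute value, and put
\[
\phi_n:=\begin{cases}(\log n)^{1/2},&d=2,\\ 1,&d\ge3,\end{cases}
\qquad
\psi_n:=\begin{cases}(\log n)^{1/2}+(1+U_n)^{-1}\log n,&d=2,\\ (\log n)^{1/d},&d\ge3.\end{cases}
\]
If a total variation in the denominator of a tuning parameter vanishes, that parameter is $+\infty$ and the fit is the sample mean. The proofs cover this case by letting the parameter tend to infinity.

\subsection{Outline}

Section \ref{sec:het} states the results. Appendices \ref{app:det}--\ref{app:knn} contain the lemmas, and Appendices \ref{app:mean} and \ref{app:var} deduce the two theorems. The counterexamples are in Appendix \ref{app:lower}, on which nothing else depends.

\section{Heteroscedastic case}\label{sec:het}

By the \emph{$K$-NN setting} we mean that $G$ is the $K$-NN graph of random covariates, that $K\asymp\log^{1+2r}n$ for some $r>0$, and that the covariates and signals satisfy the assumptions recalled in Appendix \ref{app:knn}. In that setting we write
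\[
\Lambda(U):=UK^{1/2}\phi_n n^{1-1/d}+KU^2 .
\]

\subsection{A general result for the fused lasso estimator}

\begin{theorem}\label{thm:mean}
Let $o=\beta^*+\varepsilon$, where the $\varepsilon_i$ are independent and centered with $\max_i\E(\varepsilon_i^4)=O(1)$. Let $\hat\beta=F_\lambda(o)$.
\begin{enumerate}
\item \textbf{General graphs.} If $G$ is connected, $np_n^{1/2}\lesssim U_n^2\log n$ and $\lambda\asymp U_n^{4/3}(n\log n)^{1/3}\TV(\beta^*)^{-1/3}$, then
\[
\frac{\|\hat\beta-\beta^*\|^2}{n}=\Op\left\{\frac{U_n^{4/3}(\log n)^{1/3}\TV(\beta^*)^{2/3}}{n^{2/3}}+\frac{U_n^2\log n}{n}\right\}.
\]
\item \textbf{Grid graphs.} If $np_n^{1/2}\lesssim U_n^2$ and $CU_n\psi_n\le\lambda\lesssim U_n\psi_n+U_n^2/\TV(\beta^*)$ for a large enough constant $C$, then
\[
\frac{\|\hat\beta-\beta^*\|^2}{n}=\Op\left\{\frac{U_n\psi_n\TV(\beta^*)}{n}+\frac{U_n^2}{n}\right\}.
\]
\item \textbf{$K$-NN graphs.} If $np_n^{1/2}\lesssim U_n^2K$, then for a choice of $\lambda\asymp\Lambda(U_n)/\TV(\beta^*)$,
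\[
\frac{\|\hat\beta-\beta^*\|^2}{n}=\Op\left(\frac{U_n\phi_n\log^{1+2r}n}{n^{1/d}}\right).
\]
\end{enumerate}
\end{theorem}

\subsection{Fused lasso for variance estimation}

Put $M=\|\theta^*\|_\infty$, $\nu=\|v^*\|_\infty$ and $T=\TV(v^*)+M\,\TV(\theta^*)$, and define
\[
B_n:=2M\nu^{1/2}U_n+\nu(1+U_n^2),\qquad U_n':=U_n+B_n,\qquad \kappa:=(1+\nu^2+\nu^3/M^2)^{1/3}.
\]
All of these may vary with $n$.

\begin{theorem}\label{thm:var}
Under (\ref{eq:model}) with $\max_i\E(\epsilon_i^8)=O(1)$, the estimator (\ref{eq:est}) obeys the following bounds.
\begin{enumerate}
\item \textbf{General graphs.} If $G$ is connected, $np_n^{1/2}\lesssim U_n^2\log n$, and
\[
\lambda\asymp\kappa\,U_n^{4/3}(n\log n)^{1/3}\TV(\theta^*)^{-1/3},\qquad
\lambda'\asymp B_n^{4/3}(n\log n)^{1/3}\TV(\gamma^*)^{-1/3},
\]
then
\begin{equation}\label{eq:r1}
\frac{\|\hat v-v^*\|^2}{n}=\Op\left[(M^2+1)\left\{\frac{(U_n')^{4/3}(\log n)^{1/3}T^{2/3}}{n^{2/3}}+\frac{(U_n')^2\log n}{n}\right\}\right].
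\end{equation}
\item \textbf{Grid graphs.} If $np_n^{1/2}\lesssim U_n^2$, then for choices of
\[
\lambda\asymp(1+\nu^{1/2})U_n\{\psi_n+\TV(\theta^*)^{-1/2}\},\qquad
\lambda'\asymp U_n'\{\psi_n+\TV(\gamma^*)^{-1/2}\},
\]
we have
\begin{equation}\label{eq:r2}
\frac{\|\hat v-v^*\|^2}{n}=\Op\left[(M^2+1)\left\{\frac{U_n'\psi_nT}{n}+\frac{(U_n')^2}{n}\right\}\right].
\end{equation}
\item \textbf{$K$-NN graphs.} If $np_n^{1/2}\lesssim U_n^2K$, then for choices of $\lambda\asymp\Lambda(U_n)/\TV(\theta^*)$ and $\lambda'\asymp\Lambda(U_n')/\TV(\gamma^*)$,
\begin{equation}\label{eq:r3}
\frac{\|\hat v-v^*\|^2}{n}=\Op\left\{\frac{(M^2+1)U_n'\phi_n\log^{1+2r}n}{n^{1/d}}\right\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
The bounds (\ref{eq:r1}) and (\ref{eq:r3}) are those of Theorem 3 in \cite{mp}. So are their tail conditions, except that we ask for $O(\cdot)$ in place of $o(\cdot)$. The $K$-NN tuning is the original one with its unspecified polynomial taken to be constant. We read the moment condition there as uniform in $i$, and the factor $\|v^*\|_1^{1/2}$ in the first choice of $\lambda'$ as a misprint for $\|v^*\|_\infty^{1/2}$. There are three real differences.
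\begin{enumerate}
\item For grids, the printed tail condition is $U_n^{-1}p_n^{1/4}\to0$. The original proof uses this condition with an extra factor $n^{1/2}$, and so do we.
\item For grids, the printed statement has $\phi_n$ where we have $\psi_n$. The original proof omits the factor $(\log n)^{1/2}$ from a maximal inequality, and restoring it gives $\phi_n(\log n)^{1/2}$. Our $\psi_n$ is never of larger order than that, and is of smaller order when $d\ge3$.
\item The printed choices of $\lambda$ lack the factors $\kappa$ and $1+\nu^{1/2}$. Both factors are of order one when $\nu\lesssim1\lesssim M$.
\end{enumerate}
The first two points also apply to Theorem \ref{thm:mean}. Its range for $\lambda$ on grids accommodates the printed term $U_n\TV(\beta^*)^{-1/2}$ whenever $U_n\gtrsim1$.
\end{remark}

\begin{remark}\label{rem:subg}
The printed factor $\phi_n$ is valid in the most common cases. Suppose that $U_n\gtrsim(\log n)^{1/2}$. If $d=2$, then $\psi_n\asymp\phi_n$. If $d\ge3$ and the errors are uniformly sub-Gaussian, then $\psi_n$ can again be replaced by $\phi_n$; see the end of Appendix \ref{app:var}.
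\end{remark}

The next lemma explains why Theorem \ref{thm:var} cannot be stated exactly as in \cite{mp}.

\begin{lemma}\label{lem:lower}
Each of the following changes makes Theorem \ref{thm:var} false.
\begin{enumerate}
\item For grids of any dimension $d\ge2$, weakening the tail condition to $U_n^{-1}p_n^{1/4}\to0$.
\item For grids of any dimension $d\ge2$, replacing $\psi_n$ throughout by $\phi_n$, or, when $d\ge3$, by any sequence that is $o\{(\log n)^{1/d}\}$.
\item Deleting the factor $\kappa$ or the factor $1+\nu^{1/2}$ from $\lambda$.
\end{enumerate}
\end{lemma}

\section{Conclusion}

To bound the error of (\ref{eq:est}) on a given graph, it is enough to spread the noise along paths without loading any edge by more than the tuning parameter. Two choices of paths cover the three families considered here. We have not determined the best logarithmic factor on the planar grid when $U_n=o\{(\log n)^{1/2}\}$. The Gaussian results of \cite{dw} and \cite{zhang} suggest $(\log n)^{3/4}$ for bounded errors, whereas our argument gives $\log n$.

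\appendix

\section{A general upper bound}\label{app:det}

The optimality condition for $\hat\beta=F_\lambda(o)$ says that
\begin{equation}\label{eq:kkt}
o-\hat\beta=\dv\hat u,\qquad \|\hat u\|_\infty\le\lambda,\qquad
\hat u_e=\lambda\,\mathrm{sign}(\nabla_G\hat\beta)_e\ \text{ whenever }(\nabla_G\hat\beta)_e\ne0 .
\end{equation}

\begin{lemma}\label{lem:det}
Suppose that $o=\beta+\dv u+\eta$ with $\|u\|_\infty\le\lambda$ and $\|\beta\|_\infty\le M$. Then $\hat\beta=F_\lambda(o)$ satisfies
\begin{align}
\|\hat\beta-\beta\|^2&\le4\lambda\TV(\beta)+\|\eta\|^2,\label{eq:lin}\\
\|\hat\beta^2-\beta^2\|^2&\le43\big\{M^2\lambda\TV(\beta)+M^2\|\eta\|^2+\|\eta\|_4^4\big\}.\label{eq:sq}
\end{align}
\end{lemma}

\begin{proof}
Put $\delta=\hat\beta-\beta$, so that $\delta-\eta=\dv(u-\hat u)$. Let $g$ be an increasing function, applied entrywise. Then $\nabla_Gg(\hat\beta)$ has the same signs as $\nabla_G\hat\beta$, so $(u-\hat u)^\top\nabla_Gg(\hat\beta)\le0$ by (\ref{eq:kkt}). Hence
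\[
(\delta-\eta)^\top\{g(\hat\beta)-g(\beta)\}\le(\hat u-u)^\top\nabla_Gg(\beta)\le2\lambda\TV\{g(\beta)\}.
\]
Write $g(\hat\beta_i)-g(\beta_i)=q_i\delta_i$ with $q_i\ge0$. Since $2(\delta_i-\eta_i)\delta_i\ge\delta_i^2-\eta_i^2$,
\begin{equation}\label{eq:test}
\sum_iq_i\delta_i^2\le4\lambda\TV\{g(\beta)\}+\sum_iq_i\eta_i^2 .
\end{equation}
The choice $g(t)=t$ gives (\ref{eq:lin}).

Now take $g(t)=t^3$. Then $\TV(\beta^3)\le3M^2\TV(\beta)$ and $q_i=\hat\beta_i^2+\hat\beta_i\beta_i+\beta_i^2\ge\frac34(\hat\beta_i+\beta_i)^2$. If $|\delta_i|\ge2|\eta_i|$, then $q_i\eta_i^2\le q_i\delta_i^2/4$. Otherwise $q_i\le3(M+2|\eta_i|)^2\le6M^2+24\eta_i^2$. So (\ref{eq:test}) yields
\[
\frac9{16}\|\hat\beta^2-\beta^2\|^2\le\frac34\sum_iq_i\delta_i^2\le12M^2\lambda\TV(\beta)+6M^2\|\eta\|^2+24\|\eta\|_4^4 .\qedhere
\]
\end{proof}

\section{Writing the noise as a flow}\label{app:flow}

For a walk $W$ from $i$ to $j$, let $f(W)\in\R^E$ count the crossings of each edge, signed by orientation. Then $\dv f(W)=\one_i-\one_j$. In the next two lemmas, $\xi_1,\ldots,\xi_n$ are independent and centered, with $|\xi_i|\le b$ and $\E(\xi_i^2)\le\sigma^2\le b^2$.

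\begin{lemma}\label{lem:tree}
Let $G$ be connected and $\lambda>0$. There is a nonrandom partition of $V$ into at most $1+32nb^2\lambda^{-2}\log n$ blocks with the following property. If $P$ denotes averaging within blocks, then with probability at least $1-2/n$ we have $\xi-P\xi=\dv u$ for some $u$ with $\|u\|_\infty\le\lambda$.
\end{lemma}

\begin{proof}
Walk around a spanning tree, crossing each of its edges twice. Number the nodes in order of first visit, and let $W_t$ be the part of the walk between the first visits to $t$ and $t+1$. Cut $1,\ldots,n$ into consecutive blocks of length $\ell=\max\{1,\lfloor\lambda^2/(16b^2\log n)\rfloor\}$, the last one possibly shorter. Their number $\lceil n/\ell\rceil$ obeys the stated bound. If $\ell=1$, take $u=0$.

Otherwise let $S_t=\sum_{i\le t}(\xi-P\xi)_i$ and $u=\sum_{t<n}S_tf(W_t)$. As $S_n=0$, we have $\dv u=\xi-P\xi$. Also $\|u\|_\infty\le2\max_t|S_t|$. Complete blocks contribute zero to $S_t$, so $S_t$ is a combination of at most $\ell$ of the $\xi_i$ with coefficients in $[-1,1]$. Hoeffding's inequality gives
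\[
\pr(|S_t|>\lambda/2)\le2\exp\{-\lambda^2/(8\ell b^2)\}\le2n^{-2},
\]
and a union bound finishes the proof.
\end{proof}

Call $G$ a \emph{thick grid of width $w\ge1$} if $V$ splits into cells $V_a$, $a\in[N]^d$, such that $w\le|V_a|\lesssim w$ and any two nodes in the same cell or in adjacent cells are joined. Further edges are allowed. The grid itself has width $1$, and Lemma \ref{lem:knn} shows that the $K$-NN graph has width of order $K$.

\begin{lemma}\label{lem:grid}
Let $G$ be a thick grid of width $w$, and put $R=\max\{1,(w^{-1}\log n)^{1/d}\}$. Then $\xi-\bar\xi\one=\dv u$, where with probability at least $1-2/n$,
\[
\|u\|_\infty\lesssim bR/w+1_{\{d=2\}}\,\sigma w^{-3/2}\log n .
\]
\end{lemma}

\begin{proof}
\emph{Straight paths.} Measure distances in $[N]^d$ in the $\ell_\infty$ norm. For $x,z\in[N]^d$, round the points of the segment from $x$ to $z$ to the lattice, changing one coordinate at a time. This gives a lattice path $\pi(x,z)$ that is monotone in each coordinate and stays within distance $1$ of the segment. We claim that, for $a\in[N]^d$ at distance $s$ from $x$,
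\begin{equation}\label{eq:shadow}
\#\{z:a\in\pi(x,z)\}\lesssim N^d(1+s)^{1-d}.
\end{equation}
We may assume $s\ge2$. If $a$ is within $1$ of $x+t(z-x)$, then $tN\ge s-1\ge s/2$. So $z$ is within $1/t\le2N/s$ of $x+(a-x)/t$, a point on the line through $x$ and $a$. A tube of radius $2N/s$ contains $O\{N(N/s)^{d-1}\}$ points of $[N]^d$, which proves (\ref{eq:shadow}).

\emph{The flow.} For $i\in V_x$, define a random walk $W_i$ as follows. Pick $z$ with probability $|V_z|/n\lesssim N^{-d}$. Then pick a uniform node independently in every cell of $\pi(x,z)$, including the first, and visit these nodes in order starting from $i$. The first step is omitted if it would lead to $i$ itself. The endpoint is uniform on $V$, so the nonrandom vector $A_i=\E\{f(W_i)\}$ satisfies $\dv A_i=\one_i-\one/n$. Therefore $u=\sum_i\xi_iA_i$ satisfies $\dv u=\xi-\bar\xi\one$.

\emph{The load on an edge.} An edge $e$ inside a cell can only be the first step from one of its endpoints, so $|u_e|\le2b/w$. Every other edge that is used joins adjacent cells $V_a$ and $V_{a'}$. Fix such an edge $e$, and let $s_i$ be one plus the distance from the cell of $i$ to $a$. The walk $W_i$ crosses $e$ at most once, and only if its lattice path visits $a$ and $a'$ and both endpoints of $e$ are picked. By (\ref{eq:shadow}),
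\begin{equation}\label{eq:coef}
|A_{ie}|\lesssim w^{-2}s_i^{1-d},\qquad\text{while}\qquad\#\{i:s_i=s\}\lesssim ws^{d-1}.
\end{equation}
Hence the terms of $u_e=\sum_i\xi_iA_{ie}$ with $s_i\le R$ add up to $O(bR/w)$. The other terms are each bounded by some $H\lesssim bw^{-2}R^{1-d}$, and their total variance is
\[
\Sigma^2\lesssim\sigma^2w^{-3}\sum_{R<s\le N}s^{1-d}\lesssim
\begin{cases}\sigma^2w^{-3}\log n,&d=2,\\ b^2w^{-3}R^{2-d},&d\ge3.\end{cases}
\]
By Bernstein's inequality, their sum exceeds $\Sigma(2t)^{1/2}+Ht$ in absolute value with probability at most $2e^{-t}$. Take $t=3\log n\le3wR^d$. Then $Ht\lesssim bR/w$, and for $d\ge3$ also $\Sigma t^{1/2}\lesssim bR/w$. For $d=2$ we have $\Sigma t^{1/2}\lesssim\sigma w^{-3/2}\log n$. A union bound over at most $n^2$ edges completes the proof.
\end{proof}

For unbounded noise, we put the tails into the remainder $\eta$.

\begin{lemma}\label{lem:noise}
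Let $z_1,\ldots,z_n$ be independent and centered with $\max_i\pr(|z_i|>b)\le p$, and put $m_q=\max_i\E|z_i|^q$. With $C$ a large enough constant, suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is connected, $\lambda>0$, and $k=1+nb^2\lambda^{-2}\log n$;
\item[(b)] $G$ is a grid, $\lambda\ge C\{b(\log n)^{1/d}+1_{\{d=2\}}\min(b,m_2^{1/2})\log n\}$, and $k=1$;
\item[(c)] $G$ is a thick grid of width $w\ge\log n$, $\lambda\ge Cb\phi_n/w$, and $k=1$.
\end{enumerate}
Then $z=\dv u+\eta$, where $\pr(\|u\|_\infty>\lambda)\le2/n$ and
\[
\E\|\eta\|_q^q\lesssim k\min(b^q,m_q)+n(m_{2q}\,p)^{1/2},\qquad q=2,4.
\]
\end{lemma}

\begin{proof}
Let $\xi_i$ be $z_i1_{\{|z_i|\le b\}}$ minus its mean. Then $|\xi_i|\le2b$ and $\E|\xi_i|^q\lesssim\min(b^q,m_q)$. Lemma \ref{lem:tree} or Lemma \ref{lem:grid} gives $\xi=\dv u+P\xi$ with the required bound on $u$, where $P$ averages over $O(k)$ blocks. Put $\eta=P\xi+(z-\xi)$.

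For a block $I$, expanding the power gives $\E|\sum_{i\in I}\xi_i|^q\le3|I|^{q/2}\max_i\E|\xi_i|^q$. So each block contributes at most $3\max_i\E|\xi_i|^q$ to $\E\|P\xi\|_q^q$. Finally, $z_i-\xi_i$ is $z_i1_{\{|z_i|>b\}}$ minus its mean, so $\E|z_i-\xi_i|^q\lesssim(m_{2q}\,p)^{1/2}$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Assumptions for $K$-NN graphs}\label{app:knn}

The covariates $x_1,\ldots,x_n$ lie in a metric space $(\mathcal X,\mathrm{dist})$ with a Borel measure $\mu$. Nodes $i$ and $j$ are joined when either of $x_i,x_j$ is among the $K$ nearest neighbors of the other. The following assumptions are those of \cite{knn}, adopted by \cite{mp}.

\begin{assumption}\label{as:x}
The $x_i$ are i.i.d.\ and independent of the errors, with a $\mu$-density bounded away from zero and infinity. Balls of small radius $t$ have $\mu$-measure $\asymp t^d$, uniformly in the center. There is a bijection $h:\mathcal X\to[0,1]^d$ with $\|h(x)-h(x')\|\asymp\mathrm{dist}(x,x')$ uniformly in $x,x'$.
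\end{assumption}

\begin{assumption}\label{as:f}
Each signal ($\beta^*$, or each of $\theta^*$ and $v^*$) has entries $f_0(x_i)$ for a fixed bounded function $f_0$ that is piecewise Lipschitz in the following sense. There is a null set $\mathcal S\subset[0,1]^d$ such that, for all small $t$, the set $\mathcal S_t$ of points within distance $t$ of $\mathcal S\cup\partial[0,1]^d$ satisfies $\mu\{h^{-1}(\mathcal S_t)\}\lesssim t$, and $f_0\circ h^{-1}$ is $L_0$-Lipschitz on each connected component of $[0,1]^d\setminus\mathcal S_t$.
\end{assumption}

\begin{lemma}\label{lem:knn}
In the $K$-NN setting, with probability tending to one, $G$ is a thick grid of width $w\asymp K$ and each signal has total variation $O(K^{1+1/d}n^{1-1/d})$.
\end{lemma}

\begin{proof}
Let $N=\lceil(C_0n/K)^{1/d}\rceil$, with the constant $C_0$ chosen below. Split $[0,1]^d$ into $N^d$ equal cubes, and let $V_a$ contain the $i$ for which $h(x_i)$ lies in cube $a$. The preimage of a cube contains, and is contained in, a ball of radius $\asymp1/N$. Since $K/\log n\to\infty$, Bernstein's inequality and a union bound show that, with probability tending to one, all cells have size $\asymp nN^{-d}$. The constants here do not depend on $C_0$.

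Let $i$ and $j$ lie in the same cell or in adjacent cells. Any $x_l$ at least as close to $x_i$ as $x_j$ satisfies $\|h(x_l)-h(x_i)\|\lesssim1/N$. These $l$ lie in $O(1)$ cells, so there are $O(K/C_0)$ of them. For large $C_0$ this is at most $K$, and so $i$ and $j$ are joined. This proves the first claim.

Conversely, the cells within a large enough constant distance of the cell of $i$ hold more than $K$ nodes. So there is $t\asymp1/N$ such that $\|h(x_j)-h(x_i)\|\le t$ whenever $x_j$ is one of the $K$ nearest neighbors of $x_i$. If $h(x_i)\notin\mathcal S_{2t}$, the ball of radius $t$ around $h(x_i)$ avoids $\mathcal S_t$, and hence $|f_0(x_i)-f_0(x_j)|\le L_0t$ for those $j$. The number of remaining $i$ is binomial with mean $O(nt)$. As $nt\to\infty$, it is $O(nt)$ with probability tending to one, by Chebyshev's inequality. Since $f_0$ is bounded, the total variation is $O(Knt)=O(K^{1+1/d}n^{1-1/d})$.
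\end{proof}

In the $K$-NN setting we condition on the covariates and work on this event. Because $K^{1+1/d}\le K^{3/2}$, any $\beta$ obeying the total variation bound of Lemma \ref{lem:knn} satisfies
\begin{equation}\label{eq:admiss}
\Lambda(U)/\TV(\beta)\gtrsim U\phi_n/w .
\end{equation}

\section{Proof of Theorem \ref{thm:mean}}\label{app:mean}

\begin{proof}
Apply Lemma \ref{lem:noise} with $z=\varepsilon$ and $b=U_n$. On grids, (b) holds because $\min(U_n,m_2^{1/2})\lesssim U_n/(1+U_n)$. On $K$-NN graphs, (c) holds by (\ref{eq:admiss}) if the constant in $\lambda$ is large. By (\ref{eq:lin}) and Markov's inequality,
\[
\|\hat\beta-\beta^*\|^2=\Op\{\lambda\TV(\beta^*)+kU_n^2+np_n^{1/2}\}.
\]
Substituting $\lambda$, $k$ and the tail condition gives parts 1 and 2. For part 3 it gives $\Op\{\Lambda(U_n)\}$, which suffices when $U_n\le n^{1/2}$. When $U_n>n^{1/2}$, the claimed rate is at least of order one. It then suffices that $\|\hat\beta\|^2\le\|o\|^2=\Op(n)$, which is (\ref{eq:lin}) with $\beta=0$ and $u=0$.
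\end{proof}

\section{Proof of Theorem \ref{thm:var}}\label{app:var}

\begin{proof}
We drop the subscript from $U_n$, $U_n'$ and $B_n$. Since $1=\E(\epsilon_1^2)\le U^2+O(p_n^{1/2})$, each of the tail conditions forces $U\gtrsim1$. Put $\tau=M\nu^{1/2}+\nu$, so that $\tau(1+U)\lesssim B\le U'$. From $\gamma^*=v^*+(\theta^*)^2$ we get $\TV(\gamma^*)\le2T$.

The two noise vectors are
\[
z_i=y_i-\theta_i^*=(v_i^*)^{1/2}\epsilon_i,\qquad
z_i'=y_i^2-\gamma_i^*=2\theta_i^*(v_i^*)^{1/2}\epsilon_i+v_i^*(\epsilon_i^2-1).
\]
They satisfy $\E(z_i^8)\lesssim\nu^4$ and $\E\{(z_i')^4\}\lesssim\tau^4$. When $|\epsilon_i|\le U$, we have $|z_i|\le\nu^{1/2}U$ and $|z_i'|\le B$. Apply Lemma \ref{lem:noise} to $z$ with $\lambda$ and $b=\nu^{1/2}U$, and to $z'$ with $\lambda'$ and $b=B$. Its hypotheses are checked case by case below. Call the resulting counts $k$ and $k'$. Now use
\[
\|\hat v-v^*\|\le\|\hat\gamma-\gamma^*\|+\|\hat\theta^2-(\theta^*)^2\|,
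\]
with (\ref{eq:lin}) for the first term and (\ref{eq:sq}) for the second. As $M^2\nu+\nu^2\le\tau^2$, Markov's inequality gives
\begin{equation}\label{eq:master}
\|\hat v-v^*\|^2=\Op\big\{\lambda'\TV(\gamma^*)+M^2\lambda\TV(\theta^*)+\tau^2(k+k'+np_n^{1/2})\big\}.
\end{equation}
It remains to substitute the tuning parameters.

\textbf{Proof of (\ref{eq:r1}).} Case (a) applies. We have $\tau^2np_n^{1/2}\lesssim B^2\log n$. Using $\tau\lesssim B$, $\tau^2\nu\le2M^2\kappa^3$ and $U\gtrsim1$,
\[
\tau^2(k+k')\lesssim B^2+n\log n\left\{\frac{M^2\kappa^3U^4}{\lambda^2}+\frac{B^4}{(\lambda')^2}\right\}
\asymp B^2+M^2\lambda\TV(\theta^*)+\lambda'\TV(\gamma^*).
\]
The last two terms are $O\{(M^{4/3}\kappa U^{4/3}+B^{4/3})(n\log n)^{1/3}T^{2/3}\}$. This gives (\ref{eq:r1}), because
\[
(M^{4/3}\kappa U^{4/3})^3=M^4U^4+(M\nu^{1/2}U)^4+(M\nu^{1/2}U)^2(\nu U)^2\le(M^4+2)(U')^4 .
\]

\textbf{Proof of (\ref{eq:r2}).} The thresholds in case (b) are $O(\nu^{1/2}U\psi_n)$ for $z$ and $O(B\psi_n)$ for $z'$. They are met if the constants in $\lambda$ and $\lambda'$ are large. The last term of (\ref{eq:master}) is then $O(B^2)$. Since $(1+\nu^{1/2})U\lesssim U'$ and $t^{1/2}\le1+t$, the first two terms are $O\{(M^2+1)U'(\psi_nT+1)\}$. As $U'\gtrsim1$, (\ref{eq:r2}) follows.

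\textbf{Proof of (\ref{eq:r3}).} Here $M$ and $\nu$ are bounded, so (\ref{eq:admiss}) applies to both $\theta^*$ and $\gamma^*$. Thus case (c) holds if the constants in $\lambda$ and $\lambda'$ are large, and (\ref{eq:master}) is $\Op\{\Lambda(U')\}$. This suffices when $U'\le n^{1/2}$. Otherwise the claimed rate is at least of order one, and Lemma \ref{lem:det} with $\beta=0$ and $u=0$ gives $\|\hat\gamma\|^2+\|\hat\theta^2\|^2\le44\|y\|_4^4=\Op(n)$.
\end{proof}

To verify Remark \ref{rem:subg} for $d\ge3$, apply the flow of Lemma \ref{lem:grid} to $z$ and $z'$ without truncation. By (\ref{eq:coef}), $\sum_iA_{ie}^2\lesssim1$ for every edge. So $\sum_iA_{ie}z_i$ has sub-Gaussian norm $O(\nu^{1/2})$. Likewise, $\sum_iA_{ie}z_i'$ is the sum of a term of sub-Gaussian norm $O(M\nu^{1/2})$ and a term of sub-exponential norm $O(\nu)$. With probability tending to one, the two flows are therefore uniformly $O\{(\nu\log n)^{1/2}\}=O(\nu^{1/2}U)$ and $O\{M(\nu\log n)^{1/2}+\nu\log n\}=O(B)$. The remainders are $\bar z\one$ and $\bar z'\one$, and the proof of (\ref{eq:r2}) goes through with $1$ in place of $\psi_n$.

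\section{Lower bounds}\label{app:lower}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Summing (\ref{eq:kkt}) over a set $S$ of nodes gives
\begin{equation}\label{eq:cut}
\Big|\sum_{i\in S}\{o_i-F_\lambda(o)_i\}\Big|\le\lambda\cdot\#\{\text{edges leaving }S\}.
\end{equation}
In parts 1 and 2 we take $v^*=\one$ and $\theta^*=\one_1$. Then $M=\nu=1$, and $\TV(\theta^*)$, $\TV(\gamma^*)$ and $T$ are of order one. Events below hold with probability tending to one, and $L=\log n$.

\textbf{Part 1.} Let the errors be standardized Student variables with nine degrees of freedom, and let $U_n=L$. The weakened tail condition holds. The parameters $\lambda$ and $\lambda'$, and the claimed bound on $\|\hat v-v^*\|^2$, lie between a constant and a power of $L$. There are $\asymp n$ nodes with disjoint neighborhoods, and $\pr(\epsilon_i\ge n^{1/10})\asymp n^{-9/10}$. So some node $i$ has $y_i\ge n^{1/10}$ while $y_j\le2$ at all its neighbors. By (\ref{eq:cut}) for single nodes, $\hat\theta_i$ is positive and exceeds the fit at its neighbors. Hence $y_i-\hat\theta_i\ge\lambda$ by (\ref{eq:kkt}), and
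\[
\hat v_i\ge y_i^2-2d\lambda'-\hat\theta_i^2\ge\lambda y_i-2d\lambda'\gtrsim n^{1/10}.
\]

\textbf{Part 2, $d\ge3$.} Let the errors be uniform on $\{-1,1\}$, and let $U_n=1$. Then $p_n=0$, $\lambda=o(L^{1/d})$, and the claimed bound on $\|\hat v-v^*\|^2$ is $o(L)$. By (\ref{eq:lin}) with $\beta=\one$ and $u=0$, we have $\|\hat\gamma-\one\|\le\|y^2-\one\|\le3$. So $\|\hat v-v^*\|\ge\|\hat\theta^2\|-3$.

Pack the grid with disjoint cubes of side $\ell=\lceil4d\lambda\rceil$. Since $2^{-\ell^d}=n^{-o(1)}$, at least $n^{1/2}$ of them have all their errors equal to $1$. On each such cube, (\ref{eq:cut}) shows that the average of $\hat\theta$ is at least $1-2d\lambda/\ell\ge1/2$. Hence $\|\hat v-v^*\|^2\gtrsim n^{1/2}$.

\textbf{Part 2, $d=2$.} Let $|\partial S|\ge4|S|^{1/2}$ be the number of edges of $\mathbb Z^2$ leaving $S$, and put $D(z)=\max_{S\ne\emptyset}|\partial S|^{-1}\sum_{i\in S}z_i$, where $S$ ranges over subsets of the grid. We use the theorem of \cite{dw} that $\E\{D(g)\}\gtrsim L^{3/4}$ for a standard Gaussian vector $g$. As $D$ is $1/4$-Lipschitz, Gaussian concentration gives $D(g)\gtrsim L^{3/4}$.

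Let $t=L^{1/8}$, $\zeta_i=g_i1_{\{|g_i|\le t\}}$ and $\xi_i=g_i1_{\{t<|g_i|\le2L^{1/2}\}}$. Since $\|g\|_\infty\le2L^{1/2}$, we have $g=\zeta+\xi$. Apply the flow of Lemma \ref{lem:grid} to $\xi$ and use (\ref{eq:coef}). The terms of $u_e$ with $s_i\le L$ have a sub-Gaussian sum with variance proxy $O(\log L)$. The others are each $O(L^{-1/2})$ and have total variance $O(Le^{-t^2/4})$. Bernstein's inequality and a union bound give $\|u\|_\infty\lesssim(L\log L)^{1/2}$. So $D(\xi)\le\|u\|_\infty+n^{1/2}|\bar\xi|=o(L^{3/4})$, and some $S$ has $\sum_{i\in S}\zeta_i\gtrsim L^{3/4}|\partial S|$.

Now take $\epsilon_i=\pm(1-\zeta_i/t)^{1/2}$ with independent uniform signs, and $U_n=2$. These errors are centered with variance one, and $p_n=0$. Since $\hat v\le\hat\gamma$ and $\lambda'\asymp L^{1/2}$, (\ref{eq:cut}) gives
\[
\sum_{i\in S}(1-\hat v_i)\ge t^{-1}\sum_{i\in S}\zeta_i-4-\lambda'|\partial S|\gtrsim L^{5/8}|S|^{1/2}.
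\]
Hence $\|\hat v-v^*\|^2\gtrsim L^{5/4}$, whereas the claimed bound is $O(L^{1/2})$.

\textbf{Part 3.} Let the errors be uniform on $\{-1,1\}$, with $U_n=1$ and $v^*=\nu\one$. Suppose that $M+\lambda=o(\nu^{1/2})$ and that half of the nodes have bounded degree. By (\ref{eq:lin}), $\|\hat\gamma-v^*\|\le\|y^2-v^*\|=o(\nu n^{1/2})$. By (\ref{eq:cut}), $\hat\theta_i^2\ge\nu/2$ at the nodes of bounded degree. Thus $\|\hat v-v^*\|^2/n\gtrsim\nu^2$.

With the factors deleted, this happens on a chain or a grid with $\theta^*=\one_1$ and $\nu=n$, where the claimed rate is $o(\nu^2)$. It also happens with $\nu=1$ on a clique of $n/2$ nodes attached to a chain of $n/2$ nodes, when $\theta^*$ equals $n^{-2/3}$ on half of the clique and zero elsewhere. There $\TV(\theta^*)\asymp n^{4/3}$ and $T\asymp n^{2/3}$, so both $\lambda$ and the claimed rate tend to zero.
\end{proof}

\end{document}
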